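\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Asymptotic stability of smooth CH solitons]{A short proof of the asymptotic stability of smooth Camassa--Holm solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Lan, Liu and Wang that smooth solitons of the Camassa--Holm equation are asymptotically stable in $H^1(\R)$. A B\"acklund transformation removes the soliton and leaves a small solution, whose energy falls behind every line of speed greater than $2\omega$. This yields one estimate, from which asymptotic stability and the rigidity of localized solutions both follow. The linearized equation is never used. The proof covers all nearby data with $u_0-\partial_x^2u_0+\omega\ge0$, identifies the limiting speed, and extends to soliton trains. Strong convergence is obtained on $x>\beta t$ for any prescribed $\beta>2\omega$. We show that it is false in general on the half-line $x>2\omega t$, where it was originally stated.
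\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $\omega>0$. This paper concerns the Camassa--Holm (CH) equation \cite{CH93,FF81}
\begin{equation}\label{CH}
u_t-u_{xxt}+2\omega u_x+3uu_x-2u_xu_{xx}-uu_{xxx}=0,\qquad (t,x)\in\R\times\R,
\end{equation}
an integrable model for shallow water waves. In terms of the shifted momentum $y:=u-u_{xx}+\omega$, it reads
\begin{equation}\label{mom}
y_t+uy_x+2u_xy=0 .
\end{equation}
For weak solutions one uses the form
\begin{equation}\label{weak}
u_t+uu_x+P_x=0,\qquad P:=G*\big(u^2+\tfrac12u_x^2+2\omega u\big),\qquad G(x):=\tfrac12e^{-|x|}.
\end{equation}
We write $e(u):=u^2+u_x^2$. The energy $\int e(u)\,dx=\|u\|_{H^1}^2$ is conserved.

\subsection{CH solitons}
For each $c>2\omega$ there is a smooth soliton $\varphi_c(x-ct)$. Its profile is even and positive, has its only maximum $c-2\omega$ at the origin, and solves
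\begin{equation}\label{profile}
(c-\varphi_c)(\varphi_c')^2=\varphi_c^2\,(c-2\omega-\varphi_c).
\end{equation}
It decays like $e^{-\nu|x|}$, where $\nu:=\sqrt{1-2\omega/c}$; see \cite{CS02}.

For speeds $\mathbf c=(c_1,\dots,c_N)$ with $2\omega<c_1<\dots<c_N$ there are also explicit $N$-solitons $U^{(N)}(x;\mathbf c,\mathbf z+\mathbf ct)$, $\mathbf z\in\R^N$ \cite{M05}. They are smooth solutions with $y>0$, and the phases can be normalized so that
\begin{equation}\label{decouple}
\Big\|U^{(N)}(\cdot\,;\mathbf c,\mathbf z)-\sum_j\varphi_{c_j}(\cdot-z_j)\Big\|_{H^1}\to0\quad\text{as }\min_j(z_{j+1}-z_j)\to+\infty .
\end{equation}

\subsection{Nonlinear stability of smooth solitons}
Orbital stability in $H^1$ is due to Constantin and Strauss \cite{CS02} for one soliton, and to El Dika and Molinet \cite{EM07} for trains. For smooth, rapidly decaying data with $y>0$, the long-time behavior was computed by Riemann--Hilbert methods in \cite{BKST09}. When $\omega=0$ the solitons become peakons, whose asymptotic stability was proved by Molinet \cite{M18}.

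Asymptotic stability of smooth solitons in the energy space was obtained by Chen, Lan, Liu and Wang \cite{CLLW}, for data in the class $Y_+$ of $H^1$ functions whose momentum $u-u_{xx}$ is a finite nonnegative measure. Theirs is the only earlier proof that we know of. Following Martel and Merle \cite{MM01}, they reduce the problem by compactness to a nonlinear Liouville theorem, and that in turn to a linear one. The linear theorem rests on the completeness of the squared eigenfunctions and on weighted semigroup estimates in the style of \cite{PW94}.

\subsection{Main results}
We work in the larger class
\[
\Y:=\{u\in H^1(\R):\ u-u_{xx}+\omega\ge0\text{ as a distribution}\}\supset Y_+ .
\]
Every $u_0\in\Y$ generates a unique global solution $u\in C(\R;H^1)$ with values in $\Y$ (Lemma~\ref{wp}), and $u$ always denotes this solution. We call $u$ \emph{$H^1$-localized} if, for some function $x(t)$,
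\[
\lim_{R\to\infty}\ \sup_{t\in\R}\int_{|x-x(t)|>R}e(u(t))\,dx=0 .
\]

\begin{theorem}[Rigidity]\label{rigid}
Let $2\omega<\beta<c$. There is $\alpha_0>0$ with the following property. Let $u_0\in\Y$ and $\|u_0-\varphi_c\|_{H^1}<\alpha_0$. Suppose that $u$ is $H^1$-localized, or that
\begin{equation}\label{oneside}
\lim_{t\to-\infty}\|u(t)\|_{H^1(x>\beta t)}=0 .
\end{equation}
Then $u(t,x)=\varphi_{c^\star}(x-c^\star t-x_0)$ for some $c^\star>2\omega$ and $x_0\in\R$.
\end{theorem}

The limiting speed in the next theorem is the top of the spectrum of the isospectral problem, namely
\begin{equation}\label{Lambda}
\Lambda(u):=\sup_{0\ne f\in H^1}\frac{2\int yf^2}{\int(f^2+4f_x^2)},\qquad\text{where }\int yf^2:=\int\big((u+\omega)f^2+2u_xff_x\big).
\end{equation}

\begin{theorem}[Asymptotic stability of smooth solitons]\label{main}
Let $c>2\omega$ and $\beta>2\omega$. There is $\alpha_0>0$ with the following property. If $u_0\in\Y$ and $\|u_0-\varphi_c\|_{H^1}<\alpha_0$, then $c^\star:=\Lambda(u_0)>2\omega$, and there is a $C^1$ function $x(t)$ such that, as $t\to+\infty$,
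\[
\dot x(t)\to c^\star,\qquad u(t,\cdot+x(t))\rightharpoonup\varphi_{c^\star}\ \text{in }H^1(\R),\qquad
\|u(t)-\varphi_{c^\star}(\cdot-x(t))\|_{H^1(x>\beta t)}\to0 .
\]
\end{theorem}

\begin{theorem}[Asymptotic stability of soliton trains]\label{train}
Let $2\omega<\beta<c_1<\dots<c_N$. There are $\alpha_0,L_0>0$ with the following property. If $u_0\in\Y$ and
\begin{equation}\label{traindata}
\Big\|u_0-\sum_j\varphi_{c_j}(\cdot-x_j^0)\Big\|_{H^1}<\alpha_0,\qquad x_{j+1}^0-x_j^0\ge L_0,
\end{equation}
then there are speeds $\beta<c_1^\star<\dots<c_N^\star$ and $C^1$ functions $x_j(t)$ such that, as $t\to+\infty$,
\[
\dot x_j(t)\to c_j^\star,\qquad u(t,\cdot+x_j(t))\rightharpoonup\varphi_{c_j^\star},\qquad
\Big\|u(t)-\sum_j\varphi_{c_j^\star}(\cdot-x_j(t))\Big\|_{H^1(x>\beta t)}\to0 .
\]
\end{theorem}

\begin{corollary}[Asymptotic stability of multi-solitons]\label{multi}
Let $2\omega<\beta<c_1<\dots<c_N$, $\mathbf z\in\R^N$ and $\varepsilon>0$. If $u_0\in\Y$ is close enough to $U^{(N)}(\cdot\,;\mathbf c,\mathbf z)$ in $H^1$, then there is a $C^1$ curve $\mathbf x(t)$, with $\dot{\mathbf x}(t)$ tending to a limit $\mathbf c^\star$, such that
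\[
\sup_{t\ge0}\|u(t)-U^{(N)}(\cdot\,;\mathbf c,\mathbf x(t))\|_{H^1}<\varepsilon,\qquad
\lim_{t\to+\infty}\|u(t)-U^{(N)}(\cdot\,;\mathbf c^\star,\mathbf x(t))\|_{H^1(x>\beta t)}=0 .
\]
\end{corollary}

These are Theorems 1.1--1.3 of \cite{CLLW} and their corollary, under weaker hypotheses and with one correction. In \cite{CLLW} the strong convergence is stated on $x>2\omega t$. That statement is false, because an arbitrarily small perturbation can contain a second soliton, and every soliton travels faster than $2\omega$.

\begin{proposition}[Failure at $\beta=2\omega$]\label{sharp}
For all $c>2\omega$ and $\alpha>0$ there is $u_0\in Y_+$ with $\|u_0-\varphi_c\|_{H^1}<\alpha$ such that, for every $c'>2\omega$,
\[
\liminf_{t\to+\infty}\ \inf_{z\in\R}\|u(t)-\varphi_{c'}(\cdot-z)\|_{H^1(x>2\omega t)}>0 .
\]
\end{proposition}

The same example shows that $\alpha_0$ in Theorem~\ref{main} has to depend on $\beta$.

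\subsection{Methodology}
For small solutions the problem is easy: their energy travels at speed at most about $2\omega$, as one integration by parts shows. We reduce Theorems~\ref{rigid} and~\ref{main} to this case. The ground state of \eqref{Lambda} defines a B\"acklund transformation $u\mapsto\tilde u$, which sends the soliton to $0$ and has three properties.
\begin{enumerate}
\item The function $\tilde u$ is again a solution of \eqref{CH}.
\item It is small, because $\|\tilde u\|_{H^1}^2=\|u\|_{H^1}^2-\|\varphi_{c^\star}\|_{H^1}^2$.
\item The weighted energy of $\tilde u$ controls that of $u-\varphi_{c^\star}(\cdot-X)$ for a suitable $X$, and is controlled by that of $u$.
\end{enumerate}
The first two are direct computations, and the third comes from a scalar first-order ODE. Together they give the estimate \eqref{key} between two times $t_0\le t$. Letting $t\to+\infty$ proves asymptotic stability, and letting $t_0\to-\infty$ proves rigidity. No spectral resolution, semigroup estimate or modulation equation is needed.

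The transformation is that of Rasin and Schiff \cite{RS17}, which builds on \cite{S98}. The idea of transferring stability through a Miura or B\"acklund map comes from Merle and Vega \cite{MV03}, Mizumachi and Pego \cite{MP08}, and Buckmaster and Koch \cite{BK15}. The last of these is the closest model for our argument. Property (2) reflects the known trace formulas \cite{CGI07}, and the monotonicity formula is a version of the one in \cite{EM07}. Our contribution is to make this scheme work for CH, where the transformation also changes the space variable and the momentum is only a measure.

Apart from the profile equation \eqref{profile}, the only result about CH that we quote for Theorems~\ref{rigid} and~\ref{main} is the global existence of smooth solutions with $y>0$. For trains we also quote orbital stability \cite{EM07}, and then follow Martel, Merle and Tsai \cite{MMT02}, as is done in \cite{CLLW}.

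\subsection{Organization of the paper}
Section~\ref{sec2} contains the preliminaries. Section~\ref{sec3} establishes properties (1)--(3). Theorems~\ref{rigid} and~\ref{main} are proved in Section~\ref{sec4}, and the remaining statements in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Solitons and the eigenvalue problem}
The substitution $s=-2\psi_x/\psi$ turns the Euler--Lagrange equation $c(\psi-4\psi_{xx})=2y\psi$ of \eqref{Lambda} into the Riccati equation
\begin{equation}\label{ric}
y=c\big(s_x+\tfrac12A\big),\qquad A:=1-s^2 .
\end{equation}
The soliton has a simple description in this variable. Put
\[
W(s):=c-\frac{2\omega}{1-s^2}=c\,\frac{\nu^2-s^2}{1-s^2},
\]
and let $S$ solve $S'=(1-S^2)^2W(S)/(4\omega)$ with $S(0)=0$. Then $S$ increases from $-\nu$ to $\nu$. The function $\varphi=W(S)$ satisfies $\varphi'=-S\varphi$ and $(c-\varphi)(1-S^2)=2\omega$, and hence \eqref{profile}. Therefore
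\begin{equation}\label{sol}
\varphi_c=W(S),\qquad\varphi_c'=-SW(S).
\end{equation}
One more differentiation gives
\begin{equation}\label{solmom}
\varphi_c-\varphi_c''+\omega=c\big(S'+\tfrac12(1-S^2)\big)=\frac{c^2(1-S^2)^2}{4\omega}>\omega .
\end{equation}
So the pair $(\varphi_c,S)$ solves \eqref{ric}, and $\varphi_c\in Y_+$. Taking $S$ as the variable of integration, we find
\[
\E(c):=\|\varphi_c\|_{H^1}^2=4\omega\int_{-\nu}^{\nu}\frac{(1+s^2)W(s)}{(1-s^2)^2}\,ds .
\]
Thus $\E$ is smooth and strictly increasing, and $\E(c)\to0$ as $c\downarrow2\omega$.

\begin{lemma}\label{ground}
The function $\Lambda$ is Lipschitz on $H^1$, and $\Lambda(\varphi_c)=c$. If $u\in C_c^\infty$ and $c:=\Lambda(u)>2\omega$, then \eqref{ric} has a smooth solution $s$ that equals $\pm\nu$ near $\pm\infty$.
\end{lemma}

\begin{proof}
The Lipschitz bound is clear from \eqref{Lambda}. Let $Q(f):=c\int(f^2+4f_x^2)-2\int yf^2$. For $u=\varphi_c$, \eqref{solmom} and an integration by parts give $Q(f)=c\int(2f_x+Sf)^2$. This is nonnegative and vanishes at $f=\sqrt{\varphi_c}$, so $\Lambda(\varphi_c)=c$.

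Now let $u\in C_c^\infty$ and $c=\Lambda(u)>2\omega$. Then $Q\ge0$, and $Q(f_n)\to0$ along some sequence with $\|f_n\|_{H^1}=1$. The form $Q$ is the square of an equivalent norm on $H^1$ minus the weakly continuous term $2\int(y-\omega)f^2$. Hence a weak limit $f$ of the $f_n$ is nonzero and satisfies $Q(f)=0$. The minimizer $\psi=|f|$ solves the Euler--Lagrange equation, so it is smooth and positive. It is a multiple of $e^{-\nu|x|/2}$ near each end of the line. Take $s=-2\psi_x/\psi$.
\end{proof}

\subsection{Well-posedness theory}
Set $u^\pm:=u+\omega\pm u_x$, so that
\begin{equation}\label{upm}
\pm\partial_xu^\pm=u^\pm-y .
\end{equation}

\begin{lemma}\label{bounds}
For each $M>0$ there are $\delta,C>0$ such that every $u\in\Y$ with $\|u\|_{H^1}\le M$ satisfies $\delta\le u^\pm\le C$ a.e., and $y([x,x+1])\le C$ for all $x$. In particular, weakly convergent sequences in $\Y$ converge in $H^1_{\rm loc}$.
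\end{lemma}

\begin{proof}
By \eqref{upm}, $e^{-x}u^+$ is nonincreasing. Since $\|u+u_x\|_{L^2}\le M$, the mean of $u^+$ over any interval of length $L=4M^2/\omega^2$ is at least $\omega/2$. Hence $u^+\ge e^{-L}\omega/2$. The argument for $u^-$ is symmetric. The upper bound follows from $u^++u^-=2(u+\omega)$. Thus $u_x$ is bounded, which bounds the mass of $y$ on unit intervals. So $u_x$ is bounded in $BV_{\rm loc}$, and the last claim follows.
\end{proof}

Let $\Y_0:=\{u\in C_c^\infty:y>0\}$. This set is dense in $\Y$: multiply $u$ by $1-\varepsilon$ to get $y\ge\varepsilon\omega$, mollify, and multiply by a cutoff $\chi(x/R)$ with $R$ large. We use the following classical fact \cite{C01,LO00}. \emph{Data in $\Y_0$ generate global solutions that belong to $C^1(\R;H^k)$ for every $k$, conserve the energy, and satisfy $y>0$.}

By a \emph{solution} we mean a continuous function $u\in L^\infty(\R;H^1)$ that satisfies \eqref{weak} in distributions and has $u(t)\in\Y$ for all $t$. The next lemma is the analogue for $\omega>0$ of results in \cite{CM00,M18}.

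\begin{lemma}\label{wp}
Each $u_0\in\Y$ generates a unique solution. It belongs to $C(\R;H^1)$ and conserves the energy. If $u_0^n\to u_0$ in $H^1$, then $u^n\to u$ in $C([-T,T];H^1)$ for every $T$. If only $u_0^n\rightharpoonup u_0$, then $u^n\to u$ locally uniformly on $\R^2$.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be solutions bounded by $M$ in $H^1$. By Lemma~\ref{bounds} and \eqref{weak} they are Lipschitz in $(t,x)$. Put $v=u_1-u_2$ and $\bar u=(u_1+u_2)/2$, and let $\bar y$ be the shifted momentum of $\bar u$. Subtract the equations, and use $\bar u_xv_x=(\bar u_xv)_x-\bar u_{xx}v$ and $G_{xx}*f=G*f-f$. This gives
\[
v_t+\bar uv_x=-G*(\bar u_xv)-G_x*\big((\bar u+\omega+\bar y)v\big).
\]
Let $\theta=1$ or $\theta=e^{-|x|/2}$. By Lemma~\ref{bounds}, $|(\partial_t+\bar u\partial_x)(\theta v)|\le C\|\theta v(t)\|_{L^\infty}$. Gronwall's inequality along the flow of $\bar u$ yields
\begin{equation}\label{lip}
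\|\theta v(t)\|_{L^\infty}\le e^{C|t|}\|\theta v(0)\|_{L^\infty},\qquad C=C(M).
\end{equation}
This proves uniqueness.

Approximate $u_0$ in $H^1$ by data in $\Y_0$. By \eqref{lip} the corresponding solutions converge uniformly on bounded time intervals. By Lemma~\ref{bounds} they converge in $H^1_{\rm loc}$ at each time. So the limit is a solution, and $\|u(t)\|_{H^1}\le\|u_0\|_{H^1}$. Solving backward from time $t$ and using uniqueness gives equality. The continuity statements follow from \eqref{lip}, since weak convergence together with convergence of the norms implies strong convergence.
\end{proof}

\subsection{Monotonicity formula}
For $0<\gamma<1$ put
\[
\Phi(x):=\frac1{1+e^{-\gamma x}},\qquad\I_u(t,a):=\int e(u(t))\,\Phi(x-a)\,dx .
\]
Then $0<\Phi'\le\gamma\Phi$ and $|\Phi''|\le\gamma\Phi'$. The second inequality gives $\Phi'(x+z)\le e^{\gamma|z|}\Phi'(x)$, and hence $G*\Phi'\le\Phi'/(1-\gamma)$.

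\begin{lemma}\label{mono}
Let $\varepsilon>0$, and let $\ell(t)$ be an affine function with $(1-\gamma)\dot\ell\ge2\omega+3\varepsilon$. Every solution satisfies, for $t_0\le t_1$,
\[
\I_u(t_1,\ell(t_1))\le\I_u(t_0,\ell(t_0))+3\|u_0\|_{H^1}^2\int_{t_0}^{t_1}\sup_x\Big[(|u(t,x)|-\varepsilon)_+\,\Phi'(x-\ell(t))\Big]dt .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{wp} we may assume that $u$ is smooth. Write $e=e(u)$. Equation \eqref{weak} and its $x$-derivative give $e_t+f_x=0$, with flux $f=uu_x^2+2uP-2\omega u^2$. Since $4\omega u\,(G*u)-2\omega u^2\le2\omega(G*u)^2\le2\omega\,G*e$, we have
\[
f\le2\omega\,G*e+|u|\,(e+2G*e).
\]
Using $|u|\le\varepsilon+(|u|-\varepsilon)_+$ and $\int(e+2G*e)=3\|u_0\|_{H^1}^2$, we obtain
\[
\frac{d}{dt}\I_u(t,\ell(t))=\int(f-\dot\ell e)\Phi'
\le\Big(\frac{2\omega+3\varepsilon}{1-\gamma}-\dot\ell\Big)\int e\,\Phi'+3\|u_0\|_{H^1}^2\sup_x\big[(|u|-\varepsilon)_+\Phi'\big].
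\]
The first term is nonpositive.
\end{proof}

\subsection{Position of the solitons}
Two consequences of Lemma~\ref{wp} take the place of modulation theory.

\begin{lemma}\label{track}
Let $2\omega<c_1<\dots<c_N$ and $\eta>0$. There are $\varepsilon,L>0$ with the following property. Let $u$ be a solution, let $0\le\tau\le1$, and suppose that $X_{j+1}-X_j\ge L$ and
\[
\Big\|u(t)-\sum_j\varphi_{c_j}(\cdot-X_j)\Big\|_{H^1}\le\varepsilon,\qquad
\Big\|u(t+\tau)-\sum_j\varphi_{c_j}(\cdot-X_j')\Big\|_{H^1}\le\varepsilon .
\]
Then $|X_j'-X_j-c_j\tau|\le\eta$ for all $j$.
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples with $\varepsilon\to0$ and $L\to\infty$. By Lemma~\ref{wp}, $u(t+\tau,\cdot+X_j+c_j\tau)\to\varphi_{c_j}$ locally uniformly for each $j$. Along a subsequence, some $X_k'$ must therefore stay at bounded distance from $X_j$. As the $X_j$ move apart, there is exactly one such $k$ for each $j$. Then $\varphi_{c_j}$ is a translate of $\varphi_{c_k}$. Comparing maxima gives $k=j$ and $X_j'-X_j-c_j\tau\to0$, a contradiction.
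\end{proof}

\begin{lemma}\label{smooth}
Let $u$ be a solution. Suppose that $u(t,\cdot+X(t))\rightharpoonup\varphi_c$ as $t\to+\infty$, and that $X(t+\tau)-X(t)$ is bounded for $t\ge0$ and $0\le\tau\le1$. Then there is a $C^1$ function $x(t)$ with $x(t)-X(t)\to0$ and $\dot x(t)\to c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{wp}, $u(t+\tau,x+X(t)+c\tau)\to\varphi_c(x)$ locally uniformly in $(\tau,x)$. Comparing with the hypothesis at time $t+\tau$, we see that $X(t+\tau)-X(t)-c\tau\to0$ uniformly for $0\le\tau\le1$. For integers $n$ and $0\le\tau\le1$, set
\[
x(n+\tau):=X(n)+c\tau+(3\tau^2-2\tau^3)\big(X(n+1)-X(n)-c\big).\qedhere
\]
\end{proof}

\section{Removing the soliton}\label{sec3}

Throughout this section $u_0\in\Y_0$ and $c:=\Lambda(u_0)>2\omega$.

\subsection{The B\"acklund transformation}
Let $s_0$ be given by Lemma~\ref{ground}, and let $s$ solve the linear transport equation
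\begin{equation}\label{st}
s_t+\big((c+u)s+u_x\big)_x=0,\qquad s(0)=s_0 .
\end{equation}
The difference $s-s_0$ solves a transport equation with zero data and a source in $C(\R;H^k)$ for every $k$. So it belongs to $C^1(\R;H^k)$ for every $k$, and $s(t,x)\to\pm\nu$ as $x\to\pm\infty$.

The Riccati equation \eqref{ric} holds at all times. Indeed, with $\mathcal D:=\partial_t+(c+u)\partial_x$, equations \eqref{st} and \eqref{mom} give
\[
\mathcal D\big(s_x+\tfrac12A\big)=-2u_x\big(s_x+\tfrac12A\big)+y_x,\qquad\mathcal Dy=-2u_xy+cy_x .
\]
Thus $Z=c(s_x+\frac12A)-y$ solves $\mathcal DZ=-2u_xZ$ and vanishes initially.

By \eqref{ric}, $s_x=y/c>0$ wherever $s=\pm1$. In view of the limits of $s$ at $\pm\infty$, this forces $|s|<1$. We may therefore define
\begin{equation}\label{xt}
\mu:=\frac{1+s}{1-s},\qquad\tilde x:=x+\ln\mu,\qquad J:=\partial_x\tilde x=1+\frac{2s_x}{A}=\frac{2y}{cA}>0 .
\end{equation}
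The map $x\mapsto\tilde x$ is a diffeomorphism of $\R$. Define $w^\pm(t,x)$ and the transform $\tilde u$ by
\begin{equation}\label{BT}
\frac{u^\pm}{1\mp s}+\frac{w^\pm}{1\pm s}=c,\qquad\tilde u(t,\tilde x):=\frac{w^++w^-}{2}-\omega .
\end{equation}
In view of \eqref{sol}, the functions
\[
d_0:=u-W(s),\qquad d_1:=u_x+sW(s)
\]
measure how far $u$ is from a soliton. Solving \eqref{BT} for $w^\pm$ gives
\begin{equation}\label{p}
w^\pm=c(1\pm s)-\mu^{\pm1}u^\pm,\qquad p^\pm:=w^\pm-\omega=-\mu^{\pm1}(d_0\pm d_1).
\end{equation}
Since $W(\pm\nu)=0$, it follows that $\tilde u\in C^1(\R;H^k)$ for every $k$.

\begin{proposition}\label{backlund}
The function $\tilde u$ solves \eqref{CH} and has positive shifted momentum. It satisfies $\tilde u\pm\tilde u_{\tilde x}=p^\pm$ at corresponding points, and
\begin{equation}\label{energy}
\|\tilde u(t)\|_{H^1}^2=\|u_0\|_{H^1}^2-\E(c).
\end{equation}
\end{proposition}

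\begin{proof}
\textbf{Step 1: the momentum.} By \eqref{xt},
\begin{equation}\label{rules}
s_x=\tfrac12A(J-1),\qquad\mu_x=\mu(J-1),\qquad y=\tfrac c2AJ .
\end{equation}
Differentiate the first formula in \eqref{p}, using \eqref{upm}, \eqref{rules} and $A(1+\mu^{\pm1})=2(1\pm s)$. We get
\begin{equation}\label{wx}
\pm\partial_xw^\pm=\tfrac c2A(J-1)-\mu^{\pm1}(Ju^\pm-y)=Jw^\pm-\tfrac c2A .
\end{equation}
In other words, $\pm\partial_{\tilde x}w^\pm=w^\pm-\tilde y$, where $\tilde y:=cA/(2J)=y/J^2>0$. Subtracting and adding these two equations gives $\tilde u_{\tilde x}=(w^+-w^-)/2$ and $\tilde u-\tilde u_{\tilde x\tilde x}+\omega=\tilde y$.

\textbf{Step 2: the equation.} By \eqref{st} and \eqref{ric}, $s_t+us_x=\frac c2A-(u+\omega+su_x)$. Hence
\[
\tilde x_t+u\tilde x_x=u+c-\frac{2(u+\omega+su_x)}{A}=\tilde u(t,\tilde x),
\]
where the last equality follows from \eqref{p} and $\mu+\mu^{-1}=4/A-2$, $\mu-\mu^{-1}=4s/A$. Let $q(t,\xi)$ be the flow of $u$, and put $\tilde q=\tilde x(t,q)$. Then $\tilde q_t=\tilde u(t,\tilde q)$ and $\tilde y(t,\tilde q)\tilde q_\xi^2=y(t,q)q_\xi^2$. The right side is independent of $t$ by \eqref{mom}. Differentiating the left side in $t$ gives \eqref{mom} for $\tilde u$.

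\textbf{Step 3: the energy.} Put $\zeta:=u^+/(1-s)$, so that $u^+=(1-s)\zeta$ and $w^+=(1+s)(c-\zeta)$. By \eqref{upm} and \eqref{rules}, $2\zeta_x=u^+-Jw^+$. The function
\[
K:=2(c-2\omega)\zeta+2s\zeta(c-\zeta)-\omega^2\ln\mu
\]
has partial derivatives $K_\zeta=2(u^++w^+-2\omega)$ and $K_s=2(u^+w^+-\omega^2)/A$. Therefore
\[
\partial_xK=(u^++w^+-2\omega)(u^+-Jw^+)+(u^+w^+-\omega^2)(J-1)=(u^+-\omega)^2-J(w^+-\omega)^2 .
\]
The integral of the right side over $\R$ is $\|u\|_{H^1}^2-\|\tilde u\|_{H^1}^2$. At $\pm\infty$ we have $(s,\zeta)\to(\pm\nu,\omega/(1\mp\nu))$, so the integral of the left side depends only on $c$. The computation used only \eqref{ric}, so it also applies to the pair $(\varphi_c,S)$. For that pair $p^+=0$, and the constant is therefore $\E(c)$.
\end{proof}

\subsection{Comparison of $u$ and $\tilde u$}
Let $c$ range over a fixed compact subset of $(2\omega,\infty)$. The constants below depend only on this set and on $\omega$.

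\begin{proposition}\label{compare}
There are $D_0,\gamma_0,C>0$ with the following property. If $\|\tilde u\|_{H^1}\le D_0$, then for each $t$ there is $X(t)\in\R$ such that $v(t):=u(t)-\varphi_c(\cdot-X(t))$ satisfies
\[
\|v(t)\|_{H^1}\le C\|\tilde u\|_{H^1},\qquad\I_v(t,a)\le C\,\I_{\tilde u}(t,a),\qquad\I_{\tilde u}(t,a)\le C\,\I_u(t,a)
\]
for all $a\in\R$ and $0<\gamma\le\gamma_0$.
\end{proposition}

\begin{proof}
Fix $t$ and take $D_0\le1$. Let $\theta=1$ or $\theta=\Phi(\cdot-a)$, so that $0\le\theta'\le\gamma\theta$. By \eqref{energy}, $u$ and $\tilde u$ are bounded in $H^1$. Lemma~\ref{bounds} then gives $\delta\le u^\pm,w^\pm\le C$. Both fractions in \eqref{BT} are positive, so each is at most $c$. Hence
\[
1-|s|\ge\delta/c,\qquad|\tilde x-x|\le C .
\]
Write $d:=|d_0|+|d_1|$, and write $\simeq$ for equality up to constant factors.

\textbf{Step 1: $d$ is comparable to $\tilde u$.} Multiply \eqref{wx} by $(p^\pm)^2\theta$ and integrate by parts:
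\[
\int w^\pm(p^\pm)^2\,\theta J\,dx=\int\Big(\frac c2A\mp\frac{\theta'}{3\theta}\,p^\pm\Big)(p^\pm)^2\,\theta\,dx .
\]
For small $\gamma_0$, both $w^\pm$ and the bracket lie between positive constants. Moreover $J\,dx=d\tilde x$ and $\theta(x)\simeq\theta(\tilde x)$. Since $2e(\tilde u)=(p^+)^2+(p^-)^2\simeq d^2$ by \eqref{p}, we obtain
\begin{equation}\label{equiv}
\int d^2\,\theta\,dx\simeq\int e(\tilde u)\,\theta(\tilde x)\,d\tilde x .
\end{equation}

\textbf{Step 2: $d$ controls $v$.} We use the variable $\varrho:=s+u_x/c$, whose derivative does not involve $y$. It is bounded, and by \eqref{ric},
\begin{equation}\label{rho}
c\varrho_x=u+\tfrac c2(s^2-\nu^2)=d_0+\tfrac12(1+s^2)W(s).
\end{equation}
We also have $\varrho=h(s)+d_1/c$, where $h(s):=2\omega s/(c(1-s^2))$. The map $h$ is a diffeomorphism from $(-1,1)$ to $\R$, with $h'\ge2\omega/c$ and $h(\nu)=\nu$. Define $F$ by $F(h(s))=(1+s^2)W(s)/(2c)$. Then $F$ is smooth and even, $F(\nu)=0$, $F'(\nu)<0$, and
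\[
\varrho_x=F(\varrho)+g,\qquad|g|\le Cd .
\]
For the soliton $d=0$, so $\varrho_c:=h(S)$ solves $\varrho_c'=F(\varrho_c)$ and increases from $-\nu$ to $\nu$.

Since $\varrho\to\pm\nu$ at $\pm\infty$, it has a zero. Call it $X(t)$, and translate so that $X(t)=0$. The difference $z:=\varrho-\varrho_c$ satisfies
\[
z_x=kz+g,\qquad z(0)=0,\qquad k:=\int_0^1F'(\varrho_c+\tau z)\,d\tau .
\]
The coefficient $k$ is bounded. There are constants $\eta\in(0,\nu)$ and $\kappa,L>0$ such that $k\le-\kappa$ wherever $x\ge L$ and $|z|\le\eta$. As long as $|z|\le\eta$ on $[0,x]$, Duhamel's formula and \eqref{equiv} with $\theta=1$ give
\[
|z(x)|\le C\int_0^xe^{-\kappa(x-x')}d(x')\,dx'\le C\|d\|_{L^2}\le CD_0 .
\]
If $CD_0<\eta$, continuity extends this to all $x\ge0$. The half-line $x\le0$ is symmetric. Thus $|z|\le\eta$ and $|z|\le Ce^{-\kappa|\cdot|}*d$ on $\R$. For $\gamma_0\le\kappa$, Young's inequality gives $\int z^2\theta\le C\int d^2\theta$. Finally, by \eqref{sol},
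\[
|v|+|v_x|\le d+C|s-S|\le d+C|h(s)-h(S)|\le C(d+|z|).
\]
With \eqref{equiv}, this proves the first two inequalities.

\textbf{Step 3: $u$ controls $d$.} Let $\theta=\Phi(\cdot-a)$. By \eqref{rho}, $\varrho^2-\nu^2=2\varrho_x+g_1$ with $|g_1|\le C(|u|+|u_x|)$. Multiply by $(\varrho^2-\nu^2)\theta$ and integrate by parts:
\[
\int(\varrho^2-\nu^2)^2\theta=-\frac23\int(\varrho-\nu)^2(\varrho+2\nu)\,\theta'+\int g_1(\varrho^2-\nu^2)\theta .
\]
There are no boundary terms, because $\varrho\to\nu$ at $+\infty$ and $\theta\to0$ at $-\infty$. The first term on the right is nonpositive, since $\varrho\ge-\nu-\eta\ge-2\nu$ by Step~2. Hence $\int(\varrho^2-\nu^2)^2\theta\le\int g_1^2\theta\le C\int e(u)\theta$. As
\[
d\le|u|+|u_x|+2|W(s)|\le C\big(|u|+|u_x|+|\varrho^2-\nu^2|\big),
\]
the third inequality follows from \eqref{equiv}.
\end{proof}

\section{Proof of rigidity and asymptotic stability}\label{sec4}

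\begin{proposition}\label{keyprop}
Let $c>2\omega$ and $b>2\omega$. There are $\alpha_0,\sigma,C>0$ with the following property. Let $u_0\in\Y$ with $\alpha:=\|u_0-\varphi_c\|_{H^1}<\alpha_0$, and put $c^\star:=\Lambda(u_0)$. Then $|c^\star-c|\le C\alpha$, and there is a function $X(t)$ such that $v(t):=u(t)-\varphi_{c^\star}(\cdot-X(t))$ satisfies $\|v(t)\|_{H^1}^2\le C\alpha$ for all $t$, and
\begin{equation}\label{key}
\|v(t)\|_{H^1(x>a+b(t-t_0))}^2\le C\|u(t_0)\|_{H^1(x>a)}^2+Ce^{-\sigma(t-t_0)}
\end{equation}
for all $a\in\R$ and $t_0\le t$.
\end{proposition}

\begin{proof}
The bound on $c^\star$ comes from Lemma~\ref{ground}. Suppose first that $u_0\in\Y_0$, and apply Section~\ref{sec3} with $c^\star$ in place of $c$. By \eqref{energy},
\[
\|\tilde u\|_{L^\infty}^2\le\|\tilde u\|_{H^1}^2=\|u_0\|_{H^1}^2-\E(c^\star)\le C\alpha .
\]
For small $\alpha_0$, Proposition~\ref{compare} provides $X(t)$ and the bound on $\|v(t)\|_{H^1}$.

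Fix $b_0\in(2\omega,b)$, and then $\varepsilon>0$ and $\gamma\le\gamma_0$ with $(1-\gamma)b_0\ge2\omega+3\varepsilon$. For small $\alpha_0$ we have $|\tilde u|\le\varepsilon$. By Lemma~\ref{mono}, $\I_{\tilde u}$ is then nonincreasing along lines of speed $b_0$. Put $R:=(b-b_0)(t-t_0)$. Using Proposition~\ref{compare} at the times $t$ and $t_0$, we obtain
\[
\I_v\big(t,a+b(t-t_0)\big)\le C\,\I_{\tilde u}\big(t,a+b(t-t_0)\big)\le C\,\I_{\tilde u}(t_0,a+R)\le C\,\I_u(t_0,a+R).
\]
Since $\frac12\le\Phi\le1$ on $[0,\infty)$ and $\Phi\le e^{-\gamma R}$ on $(-\infty,-R]$, this gives \eqref{key}.

For general $u_0$, take $u_0^n\in\Y_0$ converging to $u_0$ in $H^1$. Then $\Lambda(u_0^n)\to c^\star$, and $u^n(t)\to u(t)$ in $H^1$ for every $t$. For fixed $t$ the sequence $X^n(t)$ is bounded, because $u^n(t,X^n(t))\ge(c-2\omega)/2$ while $u(t)$ vanishes at infinity. Let $X(t)$ be one of its limit points. The constants do not depend on $n$, so the estimates pass to the limit.
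\end{proof}

In the two proofs below we have $2\omega<\beta<c$. For Theorem~\ref{main} this is no loss, since decreasing $\beta$ strengthens the conclusion. Fix $b\in(2\omega,\beta)$ and $\eta\in(0,c-\beta)$, and apply Proposition~\ref{keyprop}. For small $\alpha_0$, Lemma~\ref{track} with $N=1$ gives $|X(t+\tau)-X(t)-c\tau|\le\eta$ for all $t$ and $0\le\tau\le1$. Consequently
\begin{equation}\label{pos}
X(t)-\beta t\to\pm\infty\quad\text{as }t\to\pm\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $t_0=0$ and $a=(\beta-b)t$ in \eqref{key}. As $t\to+\infty$,
\[
\|v(t)\|_{H^1(x>\beta t)}^2\le C\|u_0\|_{H^1(x>(\beta-b)t)}^2+Ce^{-\sigma t}\to0 .
\]
By \eqref{pos} and the boundedness of $v$ in $H^1$, it follows that $u(t,\cdot+X(t))\rightharpoonup\varphi_{c^\star}$. Lemma~\ref{smooth} lets us replace $X(t)$ by a $C^1$ function $x(t)$ with $\dot x(t)\to c^\star$.
\end{proof}

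\begin{proof}[Proof of Theorem~\ref{rigid}]
Suppose that $u$ is $H^1$-localized around $x(t)$. A fixed amount of energy lies within distance $1$ of $X(t)$, so $x(t)-X(t)$ is bounded. Then \eqref{pos} implies \eqref{oneside}. We may therefore assume \eqref{oneside}. Take $t=0$ and $a=\beta t_0$ in \eqref{key}:
\[
\|v(0)\|_{H^1(x>(\beta-b)t_0)}^2\le C\|u(t_0)\|_{H^1(x>\beta t_0)}^2+Ce^{\sigma t_0}.
\]
Letting $t_0\to-\infty$ gives $v(0)=0$. By uniqueness, $u$ is a soliton.
\end{proof}

\section{Asymptotic stability of trains of solitons}\label{sec5}

We quote the orbital stability theorem of El Dika and Molinet, in qualitative form and for smooth data only.

\begin{proposition}[\cite{EM07}]\label{EM}
Let $2\omega<c_1<\dots<c_N$ and $\varepsilon>0$. There are $\alpha_0,L_0>0$ such that, if $u_0\in\Y_0$ satisfies \eqref{traindata}, then for each $t\ge0$ there are $X_1(t),\dots,X_N(t)$ with $\|u(t)-\sum_j\varphi_{c_j}(\cdot-X_j(t))\|_{H^1}\le\varepsilon$.
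\end{proposition}

\begin{proof}[Proof of Theorem~\ref{train}]
Fix $2\omega<b_0<c_0<\beta$, and put $b_j:=(c_j+c_{j+1})/2$ for $1\le j<N$. Choose $\varepsilon>0$ and $0<\gamma<\sqrt{1-2\omega/c_1}$ with $(1-\gamma)b_0\ge2\omega+3\varepsilon$. Let $\eta>0$ be small compared with $\varepsilon$, with the gaps between all these speeds, and with the constants $\alpha_0$ of Theorem~\ref{rigid} for $c=c_1,\dots,c_N$.

For suitable $\alpha_0$ and $L_0$ there are Lipschitz functions $X_j$, with $X_j(0)=x_j^0$, such that for $t\ge0$
\begin{equation}\label{orb}
\Big\|u(t)-\sum_{j=1}^N\varphi_{c_j}(\cdot-X_j(t))\Big\|_{H^1}\le\eta,\qquad|\dot X_j-c_j|\le\eta .
\end{equation}
For $u_0\in\Y_0$, take the positions from Proposition~\ref{EM} and apply Lemma~\ref{track} on $[0,1],[1,2],\dots$ in turn; the gaps increase at each step. Then interpolate linearly between integer times. The general case follows from Lemma~\ref{wp} and the Arzel\`a--Ascoli theorem.

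Write $\I=\I_u$. Let $\ell$ be a line whose speed is one of the $b_j$, and suppose that $|\ell-X_k|\ge R$ on $[t_0,t_1]$ for $1\le k\le N$. By \eqref{orb}, the supremum in Lemma~\ref{mono} is at most $C\sum_ke^{-\gamma|\ell-X_k|}$. Each $\ell-X_k$ is monotone, with derivative bounded away from zero. Hence
\begin{equation}\label{am}
\I(t_1,\ell(t_1))\le\I(t_0,\ell(t_0))+Ce^{-\gamma R}.
\end{equation}

Put $X_0(t):=c_0t$. Let $o_R(1)$ denote a quantity, independent of time, that tends to $0$ as $R\to\infty$. We prove the following two statements by downward induction on $j=N,\dots,0$.
\begin{itemize}
\item[$(\mathrm A_j)$] For each $k>j$ there are $c_k^\star$ close to $c_k$, and $x_k(t)$ with $|x_k-X_k|\le1$, such that $u(t,\cdot+x_k(t))\rightharpoonup\varphi_{c_k^\star}$ as $t\to+\infty$.
\item[$(\mathrm B_j)$] $\limsup_{t\to+\infty}\I(t,X_j(t)+R)\le\Sigma_j+o_R(1)$, where $\Sigma_j:=\sum_{k>j}\E(c_k^\star)$.
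\end{itemize}
The statement $(\mathrm A_N)$ is empty. For $(\mathrm B_N)$, apply \eqref{am} on $[0,t]$ to the line of speed $b_0$ that ends at $X_N(t)+R$; its starting point tends to $+\infty$ with $t$. Now assume $(\mathrm A_j)$ and $(\mathrm B_j)$ for some $j\ge1$.

\textbf{Step 1: limits at $X_j$ are solitons.} Let $t_n\to+\infty$. Along a subsequence, $u(t_n,\cdot+X_j(t_n))$ converges weakly to some $u_\infty(0)\in\Y$, and $X_j(t_n+t)-X_j(t_n)\to\xi(t)$ for all $t\in\R$. By \eqref{orb}, $\|u_\infty(0)-\varphi_{c_j}\|_{H^1}\le\eta$. By Lemma~\ref{wp}, $u(t_n+t,\cdot+X_j(t_n))$ converges weakly to the solution $u_\infty(t)$. The solitons with $k>j$ move away and carry the energy $\Sigma_j$. So $(\mathrm A_j)$, $(\mathrm B_j)$ and weak lower semicontinuity give
\[
\I_{u_\infty}(t,\xi(t)+R)\le o_R(1)\qquad\text{for all }t\in\R .
\]
Since $\xi(t)\le(c_j-\eta)t$ for $t\le0$, the solution $u_\infty$ satisfies \eqref{oneside}. By Theorem~\ref{rigid}, $u_\infty(0)=\varphi_{c'}(\cdot-x')$. Here $|c'-c_j|+|x'|$ is small when $\eta$ is small.

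\textbf{Step 2: the speed $c'$ is unique.} By Lemma~\ref{bounds},
\[
\I(t_n,X_j(t_n)-R)-\I(t_n,X_j(t_n)+R)\to\int e(u_\infty(0))\big(\Phi(x+R)-\Phi(x-R)\big)dx=\E(c')+o_R(1).
\]
By $(\mathrm A_j)$ and $(\mathrm B_j)$, all limit points of $\I(t_n,X_j(t_n)-R)$ therefore equal $\Sigma_j+\E(c')+o_R(1)$.

For large $t_0$, the line of speed $b_{j-1}$ that starts from $X_j(t_0)-R$ at time $t_0$ stays at distance at least $R$ from $X_1,\dots,X_N$, and to the left of $X_j$. Since $\I(t,a)$ decreases in $a$, \eqref{am} gives
\[
\I(t,X_j(t)-R)\le\I(t_0,X_j(t_0)-R)+Ce^{-\gamma R}\qquad(t\ge t_0).
\]
Taking $t_0=t_n$, we conclude that
\begin{equation}\label{left}
\limsup_{t\to+\infty}\I(t,X_j(t)-R)\le\Sigma_j+\E(c')+o_R(1).
\end{equation}
So any other limiting speed $c''$ has $\E(c'')\le\E(c')$. By symmetry and the strict monotonicity of $\E$, all limiting speeds have the same value $c_j^\star$. Let $x_j(t)$ be a maximum point of $u(t)$ on $[X_j(t)-1,X_j(t)+1]$. Then $(\mathrm A_{j-1})$ follows from Step~1.

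\textbf{Step 3: no energy remains between $X_{j-1}$ and $X_j$.} For large $t$, follow the line of speed $b_0$ backward from the point $X_{j-1}(t)+R$ at time $t$. It meets $X_j-R$ at a time $t'<t$, and $t'\to+\infty$ as $t\to+\infty$. On $[t',t]$ it stays at distance at least $R$ from $X_1,\dots,X_N$. By \eqref{am},
\[
\I(t,X_{j-1}(t)+R)\le\I(t',X_j(t')-R)+Ce^{-\gamma R}.
\]
With \eqref{left}, this proves $(\mathrm B_{j-1})$ and completes the induction.

Finally, put $v(t):=u(t)-\sum_k\varphi_{c_k^\star}(\cdot-x_k(t))$. Expanding the square and using $(\mathrm A_0)$ gives $\I_v(t,c_0t+R)-\I(t,c_0t+R)\to-\Sigma_0$. Since $c_0<\beta$, it follows from $(\mathrm B_0)$ that $\limsup_{t\to+\infty}\|v(t)\|_{H^1(x>\beta t)}^2\le o_R(1)$. Let $R\to\infty$, and apply Lemma~\ref{smooth} to each $x_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{multi}]
Let $\eta$ be small. Use \eqref{decouple} to choose a large time $T$, and then Lemma~\ref{wp}. If $u_0$ is close enough to the $N$-soliton, then $u(t)$ is within $\eta$ of $U^{(N)}(\cdot\,;\mathbf c,\mathbf z+\mathbf ct)$ on $[0,T]$, and $u(T)$ satisfies \eqref{traindata} with centers $\mathbf z+\mathbf cT$. Apply Theorem~\ref{train} and \eqref{orb} from time $T$ on. By Step~1 above, $\limsup_{t\to+\infty}|x_j(t)-X_j(t)|$ is small when $\eta$ is small. So there is a $C^1$ curve $\mathbf x(t)$ that equals $\mathbf z+\mathbf ct$ on $[0,T]$, stays uniformly close to $(X_j(t))_j$ afterwards, and agrees with $(x_j(t))_j$ for large $t$. Both assertions now follow from \eqref{decouple}.
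\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Choose $c_1\in(2\omega,c)$ with $\E(c_1)<\alpha^2$, and put $u_0:=\varphi_{c_1}(\cdot+L)+\varphi_c$. Then $\|u_0-\varphi_c\|_{H^1}<\alpha$, and $u_0\in Y_+$ by \eqref{solmom}. For large $L$, Theorem~\ref{train} applies with $N=2$ and a fixed $\beta\in(2\omega,c_1)$. For large $t$, the points $x_1(t)$ and $x_2(t)$ lie in $x>\beta t$. Their distance tends to infinity, and $u(t,x_j(t))\to c_j^\star-2\omega>0$. Any translate of $\varphi_{c'}$ is small at one of these two points at least. The claim follows from the Sobolev embedding on a half-line.
\end{proof}

\end{document}
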